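\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bs}{\mathcal{B}^{\rm rat}_{\rm sing}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\Zr}{Z^{\rm rat}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sF}{\mathsf{F}}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\Hair}{Hair}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The rational Kontsevich integral of torus knots and cables]{A closed formula for the rational Kontsevich integral of torus knots and cables}
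\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Garoufalidis--Kricker invariant of torus knots in all loop degrees: it is the image of its one-loop part under a heat operator. The identity needs neither a localization nor the hair map. It is a case of a splicing formula for Seifert links, which also gives a cabling formula and the invariant of every graph knot. We deduce explicit coefficients for March\'e's series of trees and answer his question about it. The proof uses a congruence satisfied by cyclic branched coverings.
\end{abstract}

\maketitle

\section{Introduction and notation}

In 2004, March\'e \cite{Ma} described the Kontsevich integral of the torus knot $T_{p,q}$ in all loop degrees by a series $Y^{\rm rat}_{p,q}$ of circles, joined along trees and decorated by rational functions. Its coefficients come from a recursion, and the identity is proved only after applying the hair map and then a localization. Neither map is injective \cite{PM,Ma}. The rational invariant of Garoufalidis and Kricker \cite{Kr,GK1}, from which the Kontsevich integral is obtained by adding hair, was thus left undetermined.

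Here we compute this invariant itself. We denote it by $\hZ(K)$, in the wheeled normalization and with its one-loop part $E_{\Delta_K}$ included. A diagram with beads behaves like a conjugation invariant function of an element $t$ of a Lie group. The Laplacian of the group then becomes an operator $\square$ which adds one edge to a diagram.

In the second part we define this operator and prove a satellite formula. In the third part we show that the $r$-fold covering of a pattern contributes trivially modulo $r$. In the fourth part we use the fact that the covering of order $r=1+npq$ branched along $T_{p,q}$ is also the result of $-1/n$ surgery. Comparing the two descriptions for all $n$ allows us to put $r=0$, with the following result.

\begin{thm*}
Let $p>0$ and $q\neq0$ be coprime, let $\Delta_{p,q}$ be the Alexander polynomial of $T_{p,q}$, and let $\Theta$ be the theta graph. Put
\[
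\mathcal H_{p,q}=\exp\Big(\frac{1}{2pq}\,\square+\frac{(p^2-1)(q^2-1)}{48pq}\,\Theta\Big).
\]
Then
\[
\hZ(T_{p,q})=\mathcal H_{p,q}\,E_{\Delta_{p,q}}.
\]
More generally, let $K$ be a knot in an integral homology sphere and let $K_{p,q}$ be its cable with $p$ longitudes and $q$ meridians. Then
\[
\hZ(K_{p,q})=\mathcal H_{p,q}\Big(E_{\Delta_{p,q}}\cdot\psi_p\,e^{-\frac{p}{2q}\square}\,\hZ(K)\Big),
\]
where $\psi_p$ replaces $t$ by $t^p$.
\end{thm*}

These are equalities in the space of \cite{GK1}. Each loop degree is a finite expression whose only denominators are Alexander polynomials. They follow from Theorem \ref{thm:seifert}, which treats splicing into Seifert links and leads to the invariant of every graph knot in a homology sphere (Corollary \ref{cor:graph}).

We also settle two points left open in \cite{Ma}. The covering operator $\Lift_r$ multiplies the degree $d$ part of $\hZ(T_{p,q})$ by $r^d$ (Corollary \ref{cor:lift}). And the logarithm of $E_{\Delta_{p,q}}^{-1}\hZ(T_{p,q})$ equals $Y^{\rm rat}_{p,q}$ in the space where the latter is defined, before any hair is added (Theorem \ref{thm:trees}). Up to a multiple of $\Theta$, this series can be written so that a tree $T$ with $e$ edges has coefficient $(pq)^{-e}/|\Aut T|$.

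The two-loop case of the theorem is due to March\'e \cite{Ma2} and Ohtsuki \cite{Oh}. Ohtsuki also credits the two-loop cabling formula to March\'e's thesis. Cabling and satellite formulas for the ordinary Kontsevich integral are in \cite{BLT,Su,MM}; they are not in rational form. For a simple Lie algebra, $\square$ is the Laplacian of the group and $E_Q$ is $\prod_{\alpha>0}Q(e^\alpha)^{-1}$, so weight systems apply directly to our formulas. For $\mathfrak{sl}_2$, the loop expansion of torus knots was computed by Rozansky \cite{Ro}.

The twisting and lifting operators, and their commutation with integration, come from \cite{GK2}. We reprove these properties in the generality that we need. Congruences for periodic knots go back to Murasugi \cite{Mu}; see \cite{CL} for quantum invariants.

\subsection{Diagrams with beads}

Let $\Lambda\subset\Q(t)$ be the ring of fractions with no pole at $1$. As in \cite{GK1}, $\cA$ is the algebra spanned by trivalent graphs, with oriented vertices and edges, whose edges carry \emph{beads} in $\Lambda$. The relations are AS, IHX, linearity in the beads, reversal of an edge (which replaces $t$ by $t^{-1}$), and holonomy (a factor $t$ may be pushed through a vertex). The \emph{degree} is half the number of trivalent vertices, and we complete with respect to it.

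We also use diagrams with labelled legs, and diagrams on a skeleton, modulo STU. Beads on the skeleton are powers of $t$. Vertices on the skeleton count as trivalent.

A word in beads and letters $y_1,y_2,\dots$ denotes an oriented edge, each letter being a leg attached on its left. Thus $tyt^{-1}$ is a leg carrying a bead. We write $\tr$ for the operation which closes an edge into a circle. Joining the two legs of $\tr(y^2)$ gives $\Theta$.

For each symmetric Laurent polynomial $Q$ with $Q(1)=1$ we introduce a symbol $E_Q$ of degree $0$, with $E_QE_{Q'}=E_{QQ'}$ and $E_1=1$. We put $\cE=\bigoplus_QE_Q\cA$. The map $\Hair$ replaces $t$ by $e^x$ and $E_Q$ by $\exp(-\frac12\tr\log Q(e^x))$.

\subsection{Normalizations of the rational invariant}\label{sec:norm}

Knots are oriented and lie in integral homology spheres. We denote by $Z$ the Kontsevich integral of parenthesized framed tangles, for a rational even associator, and by $\nu$ the value of the unknot. It is group-like and commutes with taking parallels of a component \cite{LM}.

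Let $V$ be the exterior of the unknot. Every knot $K$ has a \emph{presentation} \cite{GK1}. This is a framed link $L\subset V$, with null-homotopic components and unimodular linking matrix, such that surgery on $L$ turns the unknot into $K$.

Write $L$ as the closure in $V$ of a sliced tangle $T$, and choose a base point on each component at a slicing level. Join the top of $Z(T)$ to its bottom by strands carrying the bead $t$. Insert $\nu$ in every component and cut at the base points. Then push the beads off the skeleton and apply the inverse Poincar\'e--Birkhoff--Witt map. The result has the form
\[
G(L)=\exp\Big(\tfrac12\sum_{i,j}[B_{ij}]\Big)\sqcup R.
\]
Here $[B_{ij}]$ is the strut from $x_i$ to $x_j$ with bead $B_{ij}(t)$, the Hermitian matrix $B$ is the equivariant linking matrix, and $R$ contains no struts. Put $Q=\det B(t)/\det B(1)$ and
\[
\int G(L)=E_Q\,\Big\langle\exp\Big(-\tfrac12\sum_{i,j}[(B^{-1})_{ij}]\Big),R\Big\rangle,
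\qquad
\hZ(K)=c_+^{-b_+}c_-^{-b_-}\int G(L).
\]
The bracket glues all the $x$-legs. The integers $b_\pm$ count the positive and negative eigenvalues of $B(1)$, and $c_\pm$ are the integrals of the $\pm1$-framed unknots. We use the following published facts.
\begin{itemize}
\item If $T$ is closed in the plane, with cups and caps, the same construction gives $E_Q\Zr(K)$, and $\Zr(K)$ depends only on $K$ \cite{GK1}. At $t=1$ it is, by construction, the LMO invariant of the ambient manifold.
\item The polynomial $Q$ is the Alexander polynomial $\Delta_K$, and $\sigma_K(\omega)=\sign B(\omega)-\sign B(1)$ is the signature function of $K$ \cite[\S3]{GK2}.
\item The $c_\pm$ are group-like, and $c_+/c_-=e^{-\Theta/8}$ \cite{BL}.
\end{itemize}
We shall see in \eqref{eq:wheel} that $\hZ(K)$ is $E_{\Delta_K}$ times the wheeled rational invariant of \cite{GK2}, which is called unwheeled in \cite{Ma}. If $\Omega$ is the symmetrization of $\nu$, the wheeled Kontsevich integral of $K$ is therefore \cite{GK2}
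\begin{equation}\label{eq:hair}
\langle\Omega,\Omega\rangle^{-1}\,\Omega\sqcup\Hair\hZ(K).
\end{equation}

\section{A diagrammatic expression for satellites}

\subsection{Substitutions and the Laplacian}

Let $u$ be a product of powers of $t$ and of exponentials $e^{y_j}$ of legs. Let $t^\ell$ be its value when all the $y_j$ vanish. For a diagram $F$, we define $F(u)$ by replacing every bead $f(t)$ by $f(u)$ and expanding in the $y_j$. This respects the relations, since $u$ passes through a vertex as $t$ does. We also put
\[
E_Q(u)=E_{Q(t^\ell)}\exp\Big(-\tfrac12\tr\log\big(Q(t^\ell)^{-1}Q(u)\big)\Big).
\]
Substitutions are multiplicative, and they compose as the words do. Moreover,
\begin{equation}\label{eq:conj}
F(gug^{-1})=F(u)\qquad\text{for } F\in\cE \text{ and } g=t\text{ or }g=e^y.
\end{equation}
For a closed graph, \eqref{eq:conj} holds because $g$ and $g^{-1}$ cancel at each vertex. For $E_Q$, all three properties follow from the cyclicity of $\tr$ and the identity $\tr\log(vw)=\tr\log v+\tr\log w$, valid when $v$ and $w$ equal $1$ modulo words with legs.

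\begin{defn}
Let $W$ be a diagram on $k$ oriented intervals. Detach the vertices lying on the intervals, so that they become legs with distinct labels. Let $u_i$ be the word read along the $i$-th interval, where a vertex labelled $y$ is read as $e^y$. We define $\cO_W(F_1,\dots,F_k)$ by gluing the legs of $W$ to the part of $\prod_iF_i(u_i)$ which is linear in each label.
\end{defn}

This is compatible with STU and holonomy, and the degrees of $W$ and of the $F_i$ add. By \eqref{eq:conj}, if the $F_i$ lie in $\cE$, the result depends only on the class of $W$ as a diagram on $k$ \emph{circles}.

A bare interval with bead $t^\ell$ gives the substitution $\psi_\ell\colon t\mapsto t^\ell$. A bead $t$ followed by a diagram $\alpha$ without beads gives the twisting operator $\tau_\alpha$ of \cite{GK2}, and $\tau_\alpha\tau_\beta=\tau_{\alpha\beta}$. We define the \emph{Laplacian} and the \emph{heat operator} by
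\[
\square=\tau_{\text{one chord}},\qquad H^s=e^{s\square/2}\quad(s\in\Q).
\]
Explicitly, write
\begin{equation}\label{eq:taylor}
F(te^y)=F+F'(y)+\tfrac12F''(y,y)+\cdots,
\end{equation}
with $F''$ symmetric. Then $\square F$ is obtained by joining the two legs of $F''$. The operator $\square$ raises the degree by one and commutes with multiplication by $\Theta$.

\begin{lem}\label{lem:gauss}
For any presentation $L$ and any word $u$ as above, we have $\int\big(G(L)(u)\big)=\big(\int G(L)\big)(u)$.
\end{lem}

\begin{proof}
Write $B_0=B(t^\ell)$ and $B(u)=B_0+B_1$. The strut part of $G(L)(u)$ is given by $B_0$, and the other factor is $\exp(\frac12\sum[(B_1)_{ij}])\sqcup R(u)$. After gluing with $-B_0^{-1}$, the pieces $B_1$ form cycles, or chains which join two legs of $R(u)$. The chains add up to
\[
\sum_{n\ge0}(-B_0^{-1}B_1)^n(-B_0^{-1})=-B(u)^{-1}.
\]
A cycle of length $n$ has $2n$ symmetries. So the cycles contribute $\exp(-\frac12\tr\Tr\log(B_0^{-1}B(u)))$, where $\Tr$ is the matrix trace.

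Let $u_s$ be the word $u$ with all legs multiplied by a scalar $s$. By cyclicity,
\[
\frac{d}{ds}\tr\Tr\log\big(B_0^{-1}B(u_s)\big)
=\tr\Big(\Tr\Big(B^{-1}\frac{dB}{dt}\Big)(u_s)\,\frac{du_s}{ds}\Big).
\]
Since $\Tr(B^{-1}dB/dt)=Q^{-1}dQ/dt$, we may replace $B$ by the $1\times1$ matrix $Q$. The cycles and the symbol $E_{Q(t^\ell)}$ therefore give $E_Q(u)$.
\end{proof}

When $T$ is closed in the plane, the cups and caps put a parallel of $\nu$ on the closing strands. This replaces $G(L)$ by $\tau_\nu G(L)$. By the lemma,
\begin{equation}\label{eq:wheel}
\hZ(K)=\tau_{\nu^{-1}}\big(E_{\Delta_K}\Zr(K)\big).
\end{equation}
In particular, $\hZ(K)$ is an invariant of $K$, equivalent to $\Zr(K)$ once $\Delta_K$ is given.

\subsection{Patterns}

A \emph{pattern} $P$ is an oriented link $J\cup C_1\cup\dots\cup C_k$ in a homology sphere, with $k\ge0$ and with the $C_i$ framed. Let $m_i$ and $l_i$ be the meridian and the framing curve of $C_i$, and let $\ell_i$ be its linking number with $J$.

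Given knots $K_1,\dots,K_k$, replace a neighbourhood of $C_i$ by the exterior of $K_i$, gluing the meridian of $K_i$ to $l_i$ and its longitude to $m_i$. Then $J$ becomes a knot $P(K_1,\dots,K_k)$ in a homology sphere.

Choose a presentation $L$ of $J$. The $C_i$ may be viewed as framed curves in $V\setminus L$; call their union $C$. Form $G(L\cup C)$ as in Section \ref{sec:norm}, except that each $C_i$ is only cut at its base point and is kept as a skeleton. Define $W$ by
\[
c_+^{-b_+}c_-^{-b_-}\int G(L\cup C)=E_{\Delta_J}W,
\]
where only the legs belonging to $L$ are glued. The series $W$ lies on $k$ intervals and its beads are in $\Q[t^{\pm1},\Delta_J^{-1}]$. Each degree is a finite sum. The degree $0$ part is the bare skeleton with beads $t^{\ell_i}$. We shall not need $W$ to be independent of the choices.

\begin{prop}\label{prop:sat}
For all knots $K_1,\dots,K_k$,
\[
\hZ(P(K_1,\dots,K_k))=E_{\Delta_J}\,\cO_W\big(\hZ(K_1),\dots,\hZ(K_k)\big).
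\]
\end{prop}

\begin{proof}
Let $L_i$ be a presentation of $K_i$, the closure of a tangle $T_i$, with equivariant linking matrix $B^{(i)}$. Replace $C_i$ by parallel strands according to the boundary word of $T_i$, and insert $T_i$ at the base point. Together with $L$, this gives a presentation $L'$ of the satellite.

The integral $Z$ commutes with parallels in each slice. A bead on $C_i$ is copied onto every parallel strand. A vertex on $C_i$ becomes a signed sum over the strands, which is the linear term of $e^y$ placed on all of them. Hence the strands closing $T_i$ carry the word $u_i$ instead of $t$. Pushing beads off the skeleton and symmetrizing both commute with this substitution, so
\[
G(L')=\cO_{G(L\cup C)}\big(G(L_1),\dots,G(L_k)\big).
\]
Each glued $y$-leg ends at a trivalent vertex. The strut part of $G(L')$ is thus given by the block diagonal matrix $B(t)\oplus\bigoplus_iB^{(i)}(t^{\ell_i})$. The integration can be done block by block, before gluing the $y$-legs, and the numbers $b_\pm$ add. We conclude by Lemma \ref{lem:gauss}.
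\end{proof}

Let $K$ have meridian $\mu$ and longitude $\lambda$. For $n\in\Z$, let $K^{[n]}$ be the knot with the same exterior and with meridian $\mu-n\lambda$. It is the core of the $-1/n$ surgery on $K$.

\begin{cor}\label{cor:twist}
We have $\hZ(K^{[n]})=H^n\hZ(K)$.
\end{cor}

\begin{proof}
Take for $J$ the unknot, and for $C_1$ the core of $V$ with framing $n$. The meridian of $J$ is $l_1-nm_1$, so $P(K)=K^{[n]}$. The link $L$ is empty, and $W$ is a bead $t$ followed by the exponential of $n/2$ times the chord.
\end{proof}

\section{Branched coverings}

Throughout this section we fix a pattern $P$ and an integer $A>0$. We assume that the $\ell_i$ divide $A$, and that the roots of $\Delta_J$ are $A$-th roots of unity. The integer $r>0$ is always prime to $A$. As $\Delta_J$ is a product of cyclotomic polynomials of orders prime to $r$, we have
\begin{equation}\label{eq:cyclo}
\Delta_J(t)\ \text{ divides }\ \Delta_J(t^r)\ \text{ in }\Z[t^{\pm1}],
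\qquad \prod_{w^r=t}\Delta_J(w)=\Delta_J(t),
\end{equation}
the second identity being up to a unit. So the $r$-fold cyclic covering branched along $J$ is a homology sphere. The preimages $\widetilde J$ and $\widetilde C_i$ are connected. With the lifted framings they form a pattern $\widetilde P$, and $\Delta_{\widetilde J}=\Delta_J$.

\subsection{The lift of a pattern}

Let $\sT$ be the matrix indexed by $\Z/r$ whose non-zero entries are $\sT_{j,j+1}=t^{\epsilon_j}$, where $\epsilon_{-1}=1$ and the other $\epsilon_j$ are $0$. Thus $\sT^r=t$. By \eqref{eq:cyclo}, if $f\in\Q[t^{\pm1},\Delta_J^{-1}]$, the entries of $f(\sT)$ lie in the same ring.

A \emph{state} of a diagram is a map $\kappa$ from the set of all its vertices to $\Z/r$. It defines a new diagram as follows.
\begin{itemize}
\item Off the skeleton, a bead $f$ on an edge from $v$ to $w$ becomes $f(\sT)_{\kappa(v),\kappa(w)}$. A leg $v$ labelled $x$ is relabelled $(x,\kappa(v))$.
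\item Each arc of the skeleton is replaced by $r$ copies, and a vertex $v$ is put on the copy $\kappa(v)$. A bead $t^b$ on the skeleton joins the copy $j$ to the copy $j+b$, and becomes $(\sT^b)_{j,j+b}$.
\end{itemize}
The copies of $C_i$ join into one circle, which we cut at one lift of the base point when necessary. We define $\Lift_r$ as the sum over all states. On closed diagrams this is the operator of \cite{GK2}, also used in \cite[\S4]{Ma}.

The operator $\Lift_r$ respects the relations. For IHX, the two ends of the internal edge have the same state. For STU, the terms in which the two vertices lie on different copies cancel. Pushing $t$ through a vertex shifts its state by one.

\begin{prop}\label{prop:lift}
Let $\widetilde W$ be the series associated with the preimage of $L\cup C$ in the $r$-fold covering of $V$, which presents $\widetilde P$. Then
\[
\widetilde W=e^{\sigma_r\Theta/16}\Lift_rW,\qquad\text{where }\sigma_r=\sum_{\omega^r=1}\sigma_J(\omega).
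\]
\end{prop}

\begin{proof}
If $L\cup C$ is the closure of $T$, its preimage is the closure of $T^r$. In the closure of $Z(T)$, beads occur only on the skeleton. So a state contributes only if it is constant on each component of the graph attached to the skeleton. The sum over states therefore distributes these components among $r$ copies of $T$. Since $Z$ is group-like, it produces $Z(T)$ on each copy. The same holds for the factors $\nu$.

Each component of $L$ has $r$ lifts, and symmetrizing its legs induces the symmetrization on each lift. Hence
\[
G(\widetilde L\cup\widetilde C)=\Lift_rG(L\cup C),
\]
and the matrix of the strut part is $B(\sT)$. The operator $\Lift_r$ commutes with gluing, because a product of beads becomes a product of matrices. Since $B(\sT)^{-1}=B^{-1}(\sT)$, it commutes with integration.

At $t=1$, the signature of $B(\sT)$ is $\sum_{\omega^r=1}\sign B(\omega)$. So $b_\pm$ is replaced by $rb_\pm\pm\sigma_r/2$. Finally, $\Lift_rc_\pm=c_\pm^r$ and $(c_-/c_+)^{\sigma_r/2}=e^{\sigma_r\Theta/16}$.
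\end{proof}

\subsection{A congruence}

\begin{lem}\label{lem:cong}
Let $W_d$ be the degree $d$ part of $W$, with $d\ge1$. In the space of diagrams on $k$ circles there is a finitely generated subgroup $\Gamma_d$, independent of $r$, such that $\Lift_rW_d\in r\,\Gamma_d$ for all $r$ prime to $A$.
\end{lem}

\begin{proof}
It suffices to treat a single diagram of degree $d$. We may assume that its $i$-th circle has one bead $t^{\ell_i}$. We may also assume that its other beads have the form $f=t^a/Q$, where $Q$ is a fixed power of $\Delta_J$.

By \eqref{eq:cyclo}, $g=t^aQ(t^r)/Q(t)$ is a Laurent polynomial with integer coefficients. Its exponents are at most $Nr$ in absolute value, with $N$ independent of $r$. We have $f(\sT)=g(\sT)/Q(t)$. So each entry of $f(\sT)$ is an integer combination of the fractions $t^b/Q$ with $|b|\le N+1$.

On the lift of the $i$-th circle, the exponents of the beads have the same sign and add up to $\ell_i$. The underlying graph changes only by a reordering of the vertices on the circles. Hence the diagram of any state is an integer combination of diagrams from a finite list which does not depend on $r$. Let $\Gamma_d$ be the group that they generate.

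As $\sT$ commutes with $f(\sT)$, we have
\[
f(\sT)_{j+1,j'+1}=t^{-\epsilon_j}f(\sT)_{j,j'}\,t^{\epsilon_{j'}},
\]
and the same rule holds for the beads on the skeleton. So the diagrams of the states $\kappa$ and $\kappa+1$ differ by a rotation of the circles and by the holonomy relation at the vertices of state $-1$. They are equal. Since there is at least one vertex, the states fall into orbits of size $r$ under $\kappa\mapsto\kappa+1$. This proves the lemma.
\end{proof}

\section{Seifert patterns}

\subsection{Coverings as surgeries}

\begin{defn}
A pattern is a \emph{Seifert pattern} if the exterior $X$ of $J$ carries a smooth circle action such that each $C_i$ is an orbit, and such that the loop $z\mapsto z\cdot x$ has a positive class $A$ in $H_1(X)=\Z$.

We write the class of this loop as $A\mu+a\lambda$ on $\partial X$, and as $\alpha_il_i+\beta_im_i$ on the boundary of an invariant tubular neighbourhood of $C_i$. Note that $A=\alpha_i\ell_i$.
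\end{defn}

\begin{lem}\label{lem:top}
For a Seifert pattern, the roots of $\Delta_J$ are $A$-th roots of unity. If $r=1+nA$ with $n\ge1$, then for all knots $K_i$,
\[
\widetilde P\big(K_1^{[n\ell_1\beta_1]},\dots,K_k^{[n\ell_k\beta_k]}\big)=P(K_1,\dots,K_k)^{[na]}.
\]
\end{lem}

\begin{proof}
Represent the generator of $H^1(X;\Z)$ by an invariant closed form. Its value on the generator of the action is constant. Integrating it gives a map $\pi\colon X\to S^1$ with $\pi(z\cdot x)=z^A\pi(x)$. This is a fibration whose monodromy is the action of $e^{2\pi i/A}$. The first assertion follows.

The $r$-fold cyclic covering of $X$ is $\{(x',w)\in X\times S^1:\pi(x')=w^r\}$. The map $x\mapsto(\pi(x)^n\cdot x,\pi(x))$ is an orientation preserving diffeomorphism from $X$ onto it, with inverse $(x',w)\mapsto w^{-n}\cdot x'$. So the covering is the map
\[
\phi\colon X\to X,\qquad\phi(x)=\pi(x)^n\cdot x,
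\]
which preserves every orbit. On an invariant torus where the loop $z\mapsto z\cdot x$ has class $o$, it acts in homology by $\phi_*\gamma=\gamma+n\,\pi_*(\gamma)\,o$. In particular,
\[
\phi_*\lambda=\lambda,\quad\phi_*(\mu-na\lambda)=r\mu,\quad
\phi_*m_i=m_i,\quad\phi_*(l_i-n\ell_i\beta_im_i)=rl_i.
\]
Thus $\widetilde P$ has the same exterior as $P$. The meridian of $\widetilde J$ is $\mu-na\lambda$, and the framing curve of $\widetilde C_i$ is $l_i-n\ell_i\beta_im_i$. Gluing the meridian of $K_i^{[n\ell_i\beta_i]}$ to this curve is the same as gluing the meridian of $K_i$ to $l_i$. So the two knots in the statement have the same exterior and the same meridian.
\end{proof}

\subsection{The splicing formula}

\begin{thm}\label{thm:seifert}
Let $P$ be a Seifert pattern, and let $\rho=\int_0^1\sigma_J(e^{2\pi i\theta})\,d\theta$. For all knots $K_1,\dots,K_k$,
\[
\hZ(P(K_1,\dots,K_k))=e^{-\rho\Theta/16}\,H^{a/A}\Big(E_{\Delta_J}\prod_{i=1}^k\psi_{\ell_i}H^{-\beta_i/\alpha_i}\hZ(K_i)\Big).
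\]
\end{thm}

\begin{proof}
Let $r=1+nA$ with $n\ge1$. The function $\sigma_J$ is constant on each of the $A$ open arcs between consecutive $A$-th roots of unity. Each arc contains exactly $n$ of the $r$-th roots of unity, so $\sigma_r=nA\rho$.

Put $K=P(K_1,\dots,K_k)$ and $F_i(n)=H^{n\ell_i\beta_i}\hZ(K_i)$. Apply $\hZ$ to the identity of Lemma \ref{lem:top}. By Corollary \ref{cor:twist} and Propositions \ref{prop:sat} and \ref{prop:lift},
\[
e^{-nA\rho\Theta/16}H^{na}\hZ(K)=E_{\Delta_J}\,\cO_{\Lift_rW}\big(F_1(n),\dots,F_k(n)\big).
\]
The degree $0$ part of $\Lift_rW$ is the bare skeleton with beads $t^{\ell_i}$. Hence the difference
\[
U(n)=e^{-nA\rho\Theta/16}H^{na}\hZ(K)-E_{\Delta_J}\prod_i\psi_{\ell_i}F_i(n)
\]
is equal to $E_{\Delta_J}\sum_{j\ge1}\cO_{\Lift_rW_j}(F_1(n),\dots,F_k(n))$.

Fix a degree $d$. The degree $d$ part $U_d(n)$ of $U(n)$ is a polynomial in $n$, and so is each homogeneous part of $F_i(n)$. Apply the operators $E_{\Delta_J}\cO_w$, where $w$ runs over generators of $\Gamma_1,\dots,\Gamma_d$, to the finitely many coefficients of the $F_i(n)$ in degrees at most $d$. The results generate a finitely generated subgroup $\Gamma\subset\cE$. By Lemma \ref{lem:cong},
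\[
U_d(n)\in(1+nA)\,\Gamma\qquad\text{for all }n\ge1.
\]
Divide the polynomial $U_d$ by $1+nA$:
\[
U_d(n)=U_d(-1/A)+(1+nA)\,\widetilde U_d(n).
\]
Enlarge $\Gamma$ so that it contains the coefficients of $\widetilde U_d$. Then $U_d(-1/A)\in r\Gamma$ for infinitely many $r$. Being a finitely generated subgroup of a $\Q$-vector space, $\Gamma$ is free, so $U_d(-1/A)=0$.

As $d$ is arbitrary, $U(-1/A)=0$. Since $\ell_i\beta_i/A=\beta_i/\alpha_i$, this is the stated formula.
\end{proof}

\subsection{Application to cables and graph knots}

\begin{proof}[Proof of the theorem of the introduction]
Let $J=T_{p,q}$ be a regular orbit of a linear circle action on $S^3$. Let $C_1$ be the axis with $\ell_1=p$, with framing $0$. Then $P(K)=K_{p,q}$. Up to the orientation of the action, the orbit class is $pq\,\mu+\lambda$ on $\partial X$ and $q\,l_1+p\,m_1$ near $C_1$. So $a/A=1/pq$ and $\beta_1/\alpha_1=p/q$. Theorem \ref{thm:seifert}, with $k=0$ and $k=1$, gives both formulas, provided that
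\[
\rho=-\frac{(p^2-1)(q^2-1)}{3pq}.
\]
This value is classical, and it also follows from the case $k=0$. At $t=1$, the degree $1$ part of $\hZ(T_{p,q})$ vanishes, because the LMO invariant of $S^3$ is $1$ and $\tau_\nu-1$ raises degrees by at least two. At $t=1$ we also have $\square E_Q=-\frac12Q''(1)\Theta\,E_Q$, and $\Delta_{p,q}''(1)=(p^2-1)(q^2-1)/12$. Hence $\rho/16=-(p^2-1)(q^2-1)/(48pq)$.
\end{proof}

If $J$ is the unknot and the $C_i$ are $0$-framed meridians, Theorem \ref{thm:seifert} says that $\hZ$ is multiplicative under connected sum. We therefore know $\hZ$ for all knots built from the unknot by cabling and connected sum, and in particular for all algebraic knots.

In other homology spheres one more pattern is needed. Let $C_1$ be a $0$-framed knot $K'$, and let $J$ be its meridian. Then $C_1$ is the core of $V$ modified inside a ball. So $W$ is a bead $t$ followed by $Z(K')\#\nu^{-1}$, where $Z(K')$ is the Kontsevich--LMO invariant. Proposition \ref{prop:sat} gives
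\begin{equation}\label{eq:key}
\hZ(P(K_1))=\tau_{Z(K')\#\nu^{-1}}\hZ(K_1).
\end{equation}

\begin{cor}\label{cor:graph}
Let $K$ be a knot in a homology sphere whose exterior is an irreducible graph manifold. Then $\hZ(K)$ is obtained from its splice decomposition by finitely many applications of Theorem \ref{thm:seifert} and of formulas \eqref{eq:hair} and \eqref{eq:key}.
\end{cor}

\begin{proof}
We argue by induction on the number of Seifert pieces. By \cite[\S\S2, 7]{EN}, we have $K=P(K_1,\dots,K_k)$, where the $K_i$ have fewer pieces and $P$ is of one of two kinds. Either it is a union of fibres of a Seifert fibration of a homology sphere, or it consists of an unknot and some of its meridians.

So $P$ is a Seifert pattern, unless it is of the second kind and $J$ is one of the meridians. In that case, say that the unknot is $C_1$. Splicing along the other $C_i$ turns it into $K'=K_2\#\cdots\#K_k$, up to orientations. The series $Z(K')$ is known from \eqref{eq:hair}, and \eqref{eq:key} applies.
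\end{proof}

\begin{cor}\label{cor:lift}
If $r$ is prime to $pq$, then $\Lift_r$ multiplies the degree $d$ part of $E_{\Delta_{p,q}}^{-1}\hZ(T_{p,q})$ by $r^d$.
\end{cor}

\begin{proof}
Let $J=T_{p,q}$ and $E=E_{\Delta_{p,q}}$. After a reparametrization, the circle action lifts to the exterior of $\widetilde J$, where the ratio $a/A$ becomes $r/pq$. The signature function of $\widetilde J$ is $\omega\mapsto\sum_{w^r=\omega}\sigma_J(w)-\sigma_r$, with average $r\rho-\sigma_r$. Proposition \ref{prop:lift} and Theorem \ref{thm:seifert}, both with $k=0$, give
\[
\Lift_r\big(E^{-1}\hZ(J)\big)=e^{-\sigma_r\Theta/16}E^{-1}\hZ(\widetilde J)=E^{-1}e^{-r\rho\Theta/16}H^{r/pq}E.
\]
This is the formula for $E^{-1}\hZ(J)$ with $\square$ and $\Theta$ multiplied by $r$. Both raise the degree by one.
\end{proof}

\section{An expression with trees}

\subsection{The Laplacian on singular diagrams}

We write $\Bs$ for the space $\mathcal B_s^{\rm rat}$ of \cite[\S3.1]{Ma}. It is spanned by trivalent graphs $\Gamma$, modulo AS and IHX, decorated by elements of the group ring of $H^1(\Gamma;\Z)$. In this ring one inverts all non-zero polynomials in a single $e^\xi$, for $\xi\in H^1(\Gamma;\Z)$. An oriented edge defines a class $\xi$, and sending its bead $f(t)$ to $f(e^\xi)$ defines a map $\iota\colon\cA\to\Bs$.

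Two connected graphs can be joined by a bridge attached on the left of an oriented edge of each. By IHX, for a fixed decoration, the result depends only on the classes $\xi,\xi'$ of the two edges, and bilinearly. Call it $[\xi,\xi']$. Suppose that the decorations of $S$ and $S'$ have differentials $\sum f_i\otimes\xi_i$ and $\sum f'_j\otimes\xi'_j$, where $de^\xi=e^\xi\otimes\xi$. We put
\[
(S,S')=\sum_{i,j}f_if'_j\,[\xi_i,\xi'_j].
\]
This respects IHX, since every class is a combination of edges other than the internal edge of a given relation. For diagrams coming from $\cA$, the bracket is the image of the gluing of their first order terms in \eqref{eq:taylor}.

Let $h(t)=(t+1)/(t-1)$ and $D=t\,d/dt$. We adjoin symbols $\Phi_n$ of degree $0$. The symbol $\Phi_n$ stands for a circle whose decoration has derivative $\frac n4h(t^n)$ under $D$. The brackets of the $\Phi_n$ lie in $\Bs$. Inside brackets,
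\[
\log E_{\Delta_{p,q}}=\Phi_p+\Phi_q-\Phi_{pq}-\Phi_1.
\]

\begin{lem}\label{lem:sing}\leavevmode
\begin{enumerate}
\item[(i)] If $S$ is a connected diagram of $\cA$, or if $S=\log E_Q$, then $\iota\,\square S=2(\Phi_1,S)$.
\item[(ii)] We have $(\Phi_n,\Phi_n)=\frac{n^2}{24}\Theta$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\bar z=t^{-1}zt$. By \eqref{eq:conj}, $S(te^{\bar z}e^ye^{-z})=S(te^y)$. In the notation of \eqref{eq:taylor}, the part which is bilinear in $y$ and $z$ reads
\[
S''(y,\bar z-z)+\tfrac12S'([\bar z+z,y])=0.
\]
This is a relation between connected diagrams with two legs. An edge joining the two legs is non-separating, so in $\Bs$ it may carry the bead $(t^{-1}-1)^{-1}$. Join them in this way, reading the bead on the leg $z$.

The first term becomes $\iota\,\square S$. In the second term, the two legs close a loop with bead $(t^{-1}+1)/(t^{-1}-1)=-h(t)$. That term becomes $-\frac12$ times the gluing of $S'(y)$ to $\tr(h(t)y)$, which is $-2(\Phi_1,S)$.

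(ii) Let $\theta(f)$ be the theta graph decorated by $f(t_1,t_2,t_3)$, where $t_1t_2t_3=1$. It is invariant under permutations of the $t_i$. By IHX, the dumbbell with decorations $f$ and $g$ equals $\theta\big(f(t_1)(g(t_2^{-1})-g(t_2))\big)$. As $h(t^{-1})=-h(t)$, we get
\[
(\Phi_n,\Phi_n)=-\tfrac{n^2}8\,\theta\big(h(t_1^n)h(t_2^n)\big).
\]
The addition formula for $\coth$ gives $\sum_{i<j}h(t_i^n)h(t_j^n)=-1$. Hence $\theta(h(t_1^n)h(t_2^n))=-\Theta/3$.
\end{proof}

\subsection{Comparison with March\'e's series}

Let $T$ be a tree with $e(T)\ge1$ edges. Replace each vertex by an oriented circle, with the edges attached on its left. Decorate the circle of a vertex of valence $v$ by $D^{v-1}g$, where
\[
g(t)=\tfrac14\big(p\,h(t^p)+q\,h(t^q)-pq\,h(t^{pq})\big).
\]
Call the result $T^\circ\in\Bs$. The cyclic orders do not matter, since all the arcs of a circle have the same class.

In the series $Y^{\rm rat}_{p,q}$, the vertices have colours $n\in\{p,q,pq\}$, and a vertex of valence $v$ is decorated by $\frac n4D^{v-1}h(t^n)$. (The factor $n$ comes from the chain rule in the substitution of \cite[\S3.2]{Ma}; it is not displayed in the theorem of \cite[\S3.3]{Ma}.) Isolated vertices, which give the one-loop part, are omitted.

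\begin{thm}\label{thm:trees}
Let $z_{p,q}=\log\big(E_{\Delta_{p,q}}^{-1}\hZ(T_{p,q})\big)$. In $\Bs$ we have
\[
\iota z_{p,q}=\frac1{48}\Big(pq-\frac pq-\frac qp\Big)\Theta+\sum_T\frac{(pq)^{-e(T)}}{|\Aut T|}\,T^\circ=Y^{\rm rat}_{p,q},
\]
where the sum is over isomorphism classes of trees with at least one edge.
\end{thm}

\begin{proof}
For two trees, possibly coloured, let $(T,T')$ be the sum of all ways of joining them by an edge. Replacing vertices by decorated circles carries this bracket to the previous one. In either setting, let $\sF_s(U)$ be the solution of
\[
\partial_s\sF_s=\tfrac12(\sF_s,\sF_s),\qquad\sF_0=U.
\]
It is unique, since the bracket raises the degree. Cutting a marked edge shows that $\sF_s(\bullet)=\sum_Ts^{e(T)}T/|\Aut T|$, where the sum includes the one-vertex tree. As $(\Theta,\cdot)=0$, adding a multiple of $\Theta$ commutes with $\sF_s$. By Lemma \ref{lem:sing}(ii),
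\begin{equation}\label{eq:flow}
\sF_s(\Phi_n)=\Phi_n+\frac{sn^2}{48}\Theta.
\end{equation}

\emph{First equality.} Let $S=\log(H^sE_{\Delta_{p,q}})$ and $\Psi=\Phi_p+\Phi_q-\Phi_{pq}$. By Leibniz's rule and Lemma \ref{lem:sing}(i), after applying $\iota$,
\[
\partial_sS=\tfrac12\square S+\tfrac12(S,S)=(\Phi_1,S)+\tfrac12(S,S).
\]
By Lemma \ref{lem:sing}(ii), it follows that $S+\Phi_1+\frac s{48}\Theta=\sF_s(\Psi)$. From now on let $s=1/pq$. The main theorem gives
\begin{equation}\label{eq:z}
\iota z_{p,q}=\sF_s(\Psi)-\Psi+\frac s{48}\,(p^2q^2-p^2-q^2)\,\Theta,
\end{equation}
which is the first equality.

\emph{Second equality.} We recall the recursion of \cite[\S2.3]{Ma}. Graphs containing a cycle span an ideal which is stable under adding edges, and they are discarded in $Y^{\rm rat}_{p,q}$. So we work with forests. The vertices have colours $\mathsf a,\mathsf b,\mathsf c$, standing for $p,q,pq$, or an auxiliary colour $*$.

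Let $U\star U'$ be the sum of all ways of adding edges from $U$ to $U'$, each with weight $s$. If $U$ has no $*$-vertex, let $\gamma_U(U')$ be $e^{-U}$ times the sum of all ways of adding edges from $e^U$ to the $*$-vertices of $U'$. The recursion is
\[
\bar X^{-1}=\log(e^{\mathsf a}\star e^{\mathsf b}),\qquad X^0=*,\qquad
e^{X^{n+1}}=\gamma_{\bar X^{n-1}-\bar X^n}\big(e^{X^n}\big).
\]
For $n\ge0$, the series $\bar X^n$ is obtained from $X^n$ by recolouring the $*$-vertices with $\mathsf c$ and giving weight $s$ to their edges. Finally, $Y^{\rm rat}_{p,q}$ is obtained from $X=\lim(\bar X^{-1}-\bar X^n)$ by inserting circles.

We have $\gamma_U\gamma_{U'}=\gamma_{U+U'}$. Hence $e^{X^n}=\gamma_{U_n}(e^*)$, with $U_n=\bar X^{-1}-\bar X^{n-1}$. After recolouring, this says that $e^{U_n}\star e^{\mathsf c}=e^{U_n+\bar X^n}$. In the limit,
\[
e^X\star e^{\mathsf c}=e^{\mathsf a}\star e^{\mathsf b}.
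\]

Let $\delta$ be the operator on forests which adds one edge in all ways. For series of trees we have $e^{s\delta}e^U=e^{\sF_s(U)}$. For all series of forests we have $e^{s\delta}(UU')=(e^{s\delta}U)\star(e^{s\delta}U')$. Applying $e^{-s\delta}$ to the last displayed equation therefore gives
\[
X=\sF_s\big(\sF_{-s}(\mathsf a)+\sF_{-s}(\mathsf b)-\sF_{-s}(\mathsf c)\big).
\]
Insert circles and use \eqref{eq:flow}. The right-hand side becomes $\sF_s(\Psi)+\frac s{48}(p^2q^2-p^2-q^2)\Theta$. Removing the isolated vertices leaves \eqref{eq:z}.
\end{proof}

In degree one, the theorem gives $\frac1{pq}(\Phi_p-\Phi_{pq},\Phi_q-\Phi_{pq})$. This is the dumbbell found in \cite[\S2]{Oh}.

\end{document}
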